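# Lift-and-project does not improve the integrality ratio of the Held–Karp relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For both the symmetric and the asymmetric metric traveling salesman problem, we prove that $o(\sqrt n)$ levels of the Lasserre hierarchy have asymptotically the same integrality ratio as the subtour (Held–Karp) linear program, whatever that ratio is. The same holds for $o(n)$ levels of the Sherali–Adams and semidefinite Lovász–Schrijver hierarchies. The ratios are therefore at least $4/3$ and $2$, respectively. This answers questions of Watson and of Cheriyan, Gao, Georgiou and Singla. The lower bound persists for $o(n^{1/5})$ Lasserre levels when a bound on the objective is lifted together with the constraints.

## 1. Introduction

An *instance* is a set $V$ of at least three cities with nonnegative costs $c$ satisfying the triangle inequality. Costs are symmetric for TSP and may be asymmetric for ATSP. The *subtour polytope* $P(V)$ consists of the vectors $x\in[0,1]^E$ that satisfy, for all $v\in V$ and $\emptyset\ne S\subsetneq V$,

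- for TSP: $x(\delta(v))=2$ and $x(\delta(S))\ge2$;
- for ATSP: $x(\delta^+(v))=x(\delta^-(v))=1$ and $x(\delta^+(S))\ge1$.

Here $E$ is the set of all edges or all arcs. Let HK be the minimum of $c\cdot x$ over $P(V)$, let OPT be the cost of an optimal tour, and let $\rho=\sup \mathrm{OPT}/\mathrm{HK}$. It is known that $4/3\le\rho_{\rm TSP}<3/2$ (see [KKO]) and that $2\le\rho_{\rm ATSP}<\infty$ [CGK, STV].

The standard ways to strengthen such a relaxation are the Sherali–Adams ($\mathrm{SA}_t$), semidefinite Lovász–Schrijver ($\mathrm{LS}_+^t$) and Lasserre ($\mathrm{Las}_k$) hierarchies. Does any of them reduce the ratio?

### Previous results

- Cheung [Che] proved that the TSP ratio stays at least $4/3-o(1)$ after $o(n)$ rounds of $\mathrm{LS}_+$. Watson [Wat] deduced $3/2-o(1)$ for path TSP.
- For ATSP, Watson obtained $3/2-o(1)$ for one round of the linear Lovász–Schrijver operator, applied to a weaker LP without degree equations. He asked for four improvements: a superconstant number of rounds, the standard LP, the ratio $2$, and the semidefinite operator.
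- Cheriyan, Gao, Georgiou and Singla [CGGS] proved the ratio $1+\frac{1-\varepsilon}{2t+3}$ for $\mathrm{SA}_t$ on the standard ATSP relaxation, and $1+\frac{2-\varepsilon}{3t+4}$ for path ATSP. These bounds tend to $1$ as $t$ grows, and their solutions are not positive semidefinite. They left open whether the ratio $2$ survives a constant number of levels.

I know of no comparable bound for the Lasserre hierarchy. Inapproximability results such as [KLS] suggest only ratios of about $1.01$.

### New results

**Theorem 1.** *Consider TSP or ATSP, and let $t=o(n)$ and $k=o(\sqrt n)$. The worst-case integrality ratios of $\mathrm{SA}_t$, $\mathrm{LS}_+^t$ and $\mathrm{Las}_k$ over $n$-city instances all converge to $\rho$.*

This gives all four improvements requested by Watson and answers the question of [CGGS]. It also shows that the $4/3$ conjecture for any of these lifts is equivalent to the conjecture for the subtour LP.

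**Theorem 2.** *For the same levels, the ratios are at least $3/2-o(1)$ for path TSP and at least $\rho_{\rm ATSP}-o(1)$ for path ATSP.*

A stronger way to use a hierarchy is to guess a budget $B$ and lift the polytope $P\cap\{c\cdot x\le B\}$. This does not help either.

**Theorem 3.** *Consider TSP or ATSP, and let $\rho'<\rho$. There is a constant $C$ such that for all $k\ge1$ and $n\ge Ck^5$, some $n$-city instance and budget $B>0$ satisfy $\mathrm{OPT}\ge\rho' B$ and $\mathrm{Las}_k(P\cap\{c\cdot x\le B\})\neq\emptyset$.*

Our instances are *clonings*. Each city is replaced by a nonempty *cluster* of copies at mutual distance zero. For these instances, $\sqrt n$ is the exact threshold in the asymmetric case.

**Theorem 4.** *Fix an ATSP instance with positive costs between distinct cities. Clone it to $n$ cities, with cluster sizes differing by at most one. As $n\to\infty$, the value of $\mathrm{Las}_k$ tends to HK if $k/\sqrt n\to0$, and to OPT if $k/\sqrt n\to\infty$.*

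Zero distances are inessential. Adding a tiny $\gamma>0$ to all costs raises the value of every feasible solution by the same tiny amount.

### The idea

Theis [The], building on Naddef and Rinaldi [NR], compares the polytope of tours with the *graphical* polyhedron of spanning closed walks. His key idea is to rotate inequalities into metric form by adding degree equations. Shortcuts then carry information between the two polyhedra, so the degree equations can be ignored.

We carry this passage through lift-and-project. Without degree equations the relaxation is unbounded: it contains the ray $\{\lambda x^*:\lambda\ge1\}$ for each $x^*\in P(V)$. If $Qx^*$ is an Eulerian multigraph, then every positive integer multiple $jQx^*$ is a spanning closed walk. Along the ray, all cut constraints reduce to the single inequality $j\ge1/Q$.

We realize this ray inside the degree-constrained polytope of a cloning. Each of many copies of the walk is either traversed or shortcut, according to a Boolean variable $s_i$. The whole subtour LP then follows from the knapsack constraint $\sum_i s_i\ge1/Q$, on which the hierarchies are weak.

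## 2. Preliminaries

Let $P\subseteq[0,1]^E$ be a polytope. A *constraint* of $P$ is any affine function $g$ that is nonnegative on $P$. This includes $g=1$ and both signs of each equation. A *literal* is $x_e$ or $1-x_e$.

Let $\tilde{\mathbb E}$ denote a linear functional on polynomials of the required degree, taken modulo $x_e^2=x_e$, with $\tilde{\mathbb E}[1]=1$. The hierarchies are defined as follows (see [Lau]).

- $\mathrm{SA}_t(P)$ consists of the vectors $\tilde{\mathbb E}[x]$ such that $\tilde{\mathbb E}[hg]\ge0$ for every constraint $g$ and every product $h$ of at most $t$ literals.
- $\mathrm{Las}_k(P)$ consists of the vectors $\tilde{\mathbb E}[x]$ such that $\tilde{\mathbb E}[p^2g]\ge0$ for every constraint $g$ and every polynomial $p$ of degree at most $k$.
- $x\in\mathrm{LS}_+(P)$ if some positive semidefinite matrix $\Gamma$ has $\Gamma e_0=\operatorname{diag}\Gamma=(1,x)$, with all $\Gamma e_i$ and $\Gamma(e_0-e_i)$ in the cone generated by $\{1\}\times P$. Its $t$-fold iterate is $\mathrm{LS}_+^t$.

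Our solutions are true probability distributions, although they give positive probability to an infeasible point. Call a random vector $X\in\{0,1\}^E$ **$(t,k)$-feasible for $P$** if
$$\mathbb E\,[h(X)\,p(X)^2\,g(X)]\ge0$$
for every product $h$ of at most $t$ literals, every $p$ of degree at most $k$, and every constraint $g$. By Farkas' lemma, it suffices to check a defining system of constraints.

**Lemma 5.** *If $X$ is $(t,k)$-feasible for $P$, then $\mathbb EX$ lies in $\mathrm{SA}_t(P)$, $\mathrm{Las}_k(P)$ and $\mathrm{LS}_+^t(P)$.*

*Proof.* The first two claims are immediate, as is the third for $t=0$. For $t\ge1$, take $\Gamma=\mathbb E[(1,X)(1,X)^{\top}]$. The vectors $\Gamma e_i$ and $\Gamma(e_0-e_i)$ are zero or positive multiples of $(1,\mathbb E[X\mid X_i=1])$ and $(1,\mathbb E[X\mid X_i=0])$. These conditional distributions are $(t-1,k)$-feasible, so induction applies. ∎

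Call an affine map a *literal map* if each of its coordinates is $0$, $1$ or a literal.

**Lemma 6.** *Let $\Phi$ be a literal map with $\Phi(K)\subseteq P$. If $s$ is $(t,k)$-feasible for $K$, then $\Phi(s)$ is $(t,k)$-feasible for $P$.*

*Proof.* Composition with $\Phi$ takes constraints of $P$ to constraints of $K$, takes literals to literals or to $0$ or $1$, and does not increase degrees. ∎

If $W$ is a cloning of $V$, the *contraction* of a vector on $W$ sums its entries between each pair of distinct clusters. Contraction preserves cost.

Cloning preserves OPT. A tour of $W$ contracts to a spanning closed walk on $V$, which can be shortcut to a tour. Conversely, a tour of $V$ extends to $W$ by visiting each cluster consecutively.

## 3. A knapsack constraint inside the subtour polytope

For integers $M\ge2$ and $Q\ge1$, write $|s|=\sum_i s_i$ and
$$K_{M,Q}=\{s\in[0,1]^M: Q|s|\ge1\}.$$

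A **$Q$-switch** on a city set $W$ is a literal map $\Phi$ from $\mathbb R^M$ to the edge or arc space of $W$ with three properties.

1. $\Phi(s)$ is a tour for every nonzero $s\in\{0,1\}^M$.
2. $\Phi(0)$ is a cover of $W$ by disjoint cycles.
3. If $\emptyset\ne S\subsetneq W$ is a union of cycles of $\Phi(0)$, then each tour $\Phi(e_i)$ has at least $Q$ arcs leaving $S$. In the undirected case, it has at least $2Q$ edges in $\delta(S)$.

**Lemma 7.** *A $Q$-switch maps $K_{M,Q}$ into $P(W)$.*

*Proof.* The polytope $K_{M,Q}$ is the convex hull of the nonzero Boolean vectors and the points $e_i/Q$. The former map to tours. The latter map to
$$\Phi(e_i/Q)=(1-1/Q)\,\Phi(0)+(1/Q)\,\Phi(e_i),$$
which satisfies the bounds and the degree equations.

If $S$ splits a cycle of $\Phi(0)$, then both $\Phi(0)$ and $\Phi(e_i)$ satisfy the cut constraint for $S$. Otherwise the second summand alone satisfies it, by property 3. ∎

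The next lemma is the main construction. It produces a single Hamiltonian cycle whichever nonempty set of variables is switched on.

**Lemma 8.** *Let $|V|\ge3$ be odd. Let $y$ be the arc multiplicity vector of a loopless closed walk that visits each $v\in V$ exactly $d_v\ge1$ times. Let $W$ be a cloning with at least $(d_v+1)M$ copies of each $v$. Then there is a literal map $\Phi$ into the arc space of $W$ such that:*

- *(a) $\Phi(s)$ is a directed tour for every nonzero $s\in\{0,1\}^M$;*
- *(b) $\Phi(0)$ consists of one cycle through each cluster;*
- *(c) $\Phi(s)$ contracts to $|s|\,y$;*
- *(d) each cluster contains a fixed arc, that is, an arc whose coordinate is identically $1$.*

*Forgetting orientations again gives a literal map.*

*Proof.* Repeat one visit of each city. This gives a cyclic sequence $(w_j)_{j\in\mathbb Z_L}$ and indices $a_v$ with $w_{a_v}=w_{a_v+1}=v$. Put $A=\{a_v:v\in V\}$. The steps $w_j\to w_{j+1}$ with $j\notin A$ are the steps of the original walk.

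Let $\nu(j)$ be the next index after $j$, cyclically, at which the city $w_j$ occurs. Thus $j\mapsto\nu(j)$ shortcuts everything up to the next visit of the same city. Since $|V|$ is odd, we can choose signs $\eta_v\in\{\pm1\}$ with $\sum_v\eta_v=1$.

First suppose that each $v$ has exactly $(d_v+1)M$ copies. Identify $W$ with $\mathbb Z_L\times\mathbb Z_M$, where $(j,i)$ is a copy of $w_j$. For $s\in\{0,1\}^{\mathbb Z_M}$ define
$$
\pi_s(j,i)=
\begin{cases}
(j+1,\ i+\eta_v)&\text{if } j=a_v,\\
(j+1,\ i)&\text{if } j\notin A,\ s_i=1,\\
(\nu(j),\ i)&\text{if } j\notin A,\ s_i=0.
\end{cases}
$$
The permutations $j\mapsto j+1$ and $\nu$ agree on $A$, so both map $\mathbb Z_L\setminus A$ onto $\mathbb Z_L\setminus(A+1)$. Hence $\pi_s$ is a permutation. Let $\Phi(s)$ be the incidence vector of its arcs.

Arcs of the first kind are fixed, which gives (d). Only arcs of the second kind join different clusters, and each $i$ with $s_i=1$ contributes one copy of $y$. This gives (c).

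Suppose $s_i=0$. The orbit starting at $(a_v+1,i)$ then runs through all copies of $v$ with second coordinate $i$. The last of these is $(a_v,i)$, after which the orbit moves to $(a_v+1,i+\eta_v)$. Taking $s=0$ proves (b).

Now let $I=\{i:s_i=1\}$ be nonempty, and let $\sigma$ be the cyclic successor map on $I$. By the preceding paragraph, every orbit of $\pi_s$ meets $\mathbb Z_L\times I$. The first-return map $\tau$ to this set is
$$\tau(a_v,i)=(a_v+1,\ \sigma^{\eta_v}(i)),\qquad \tau(j,i)=(j+1,\ i)\quad(j\notin A).$$
In $L$ steps, $\tau$ passes each $a_v$ once. Therefore
$$\tau^L(j,i)=\bigl(j,\ \sigma^{\sum_v\eta_v}(i)\bigr)=(j,\sigma(i)).$$
So $\tau$ is a single cycle, and hence so is $\pi_s$. This proves (a).

Arcs of the first and third kinds form the cycles in (b), each of length at least $4$. Arcs of the second kind join different clusters and have the form $(j,i)\to(j+1,i)$, with $L\ge3$. Thus no two of these arcs have the same pair of endpoints. Every coordinate of $\Phi$, directed or undirected, is therefore $0$, $1$, $s_i$ or $1-s_i$.

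Finally, insert any further copies of $v$ by subdividing a fixed arc in its cluster. ∎

## 4. The knapsack constraint

The weakness of lift-and-project on $K_{M,Q}$ is well known; see [CD, Lau] and, for Lasserre, [KLM, Kur, KSZ]. We need the full gap in $(t,k)$-form, so we give a proof. It uses Minsky–Papert symmetrization and Lagrange interpolation.

**Lemma 9.** *Let $0<\varepsilon\le1$, $R=\lceil32/\varepsilon\rceil$ and $M\ge R^3(t+1)(k+1)^2$. There is a $(t,k)$-feasible random vector $s$ for $K_{M,Q}$ with $\mathbb E|s|\le(1+\varepsilon)/Q$.*

*Proof.* **Interpolation.** Put $j_\ell=R+R^2\ell^2$ for $0\le\ell\le k$. Then $j_\ell\le M/(R(t+1))$. Every univariate polynomial $q$ of degree at most $k$ satisfies
$$q(0)=\sum_{\ell=0}^k\beta_\ell\, q(j_\ell),\qquad \beta_\ell=\prod_{r\ne\ell}\frac{j_r}{j_r-j_\ell}.$$
We have $\beta_0=\prod_{r=1}^k\bigl(1+\frac1{Rr^2}\bigr)\le e^{2/R}$. For $\ell\ge1$,
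$$|\beta_\ell|\le\frac{\beta_0}{R\ell^2}\prod_{\substack{1\le r\le k\\ r\ne\ell}}\frac{r^2}{|r^2-\ell^2|}
=\frac{\beta_0}{R\ell^2}\cdot\frac{2\,(k!)^2}{(k-\ell)!\,(k+\ell)!}\le\frac{2\beta_0}{R\ell^2}.$$
Hence $\Lambda:=\sum_\ell|\beta_\ell|\le\beta_0(1+4/R)\le e^{6/R}$. By Cauchy–Schwarz,
$$q(0)^2\le\Lambda\sum_\ell|\beta_\ell|\,q(j_\ell)^2.\tag{1}$$

**The distribution.** Put $\theta=1-1/R\ge e^{-2/R}$ and $\mu_\ell=\Lambda|\beta_\ell|/(\theta^2Qj_\ell)$. Then
$$\sum_\ell\mu_\ell j_\ell=\frac{\Lambda^2}{\theta^2Q}\le\frac{e^{16/R}}Q\le\frac{1+\varepsilon}Q.$$
In particular, $\sum_\ell\mu_\ell\le2/R<1$. With probability $\mu_\ell$, let $s$ be a uniformly random Boolean vector of weight $j_\ell$. With the remaining probability, let $s=0$. The bound on $\mathbb E|s|$ follows.

**Feasibility.** The constraints $0\le s_i\le1$ hold pointwise. It remains to show that $\mathbb E[hp^2(Q|s|-1)]\ge0$. The integrand can be negative only at $s=0$, so assume $h(0)\ne0$. Then $h$ is the indicator that $s$ vanishes on some set $D$ of at most $t$ coordinates. By the union bound,
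$$\Pr[h=1\mid |s|=j_\ell]\ge1-tj_\ell/M\ge\theta.$$

Let $q(j)$ be the average of $p$ over the Boolean vectors of weight $j$ that vanish on $D$. A multilinear monomial of degree $d$ averages to zero if it meets $D$, and otherwise to $\binom jd/\binom{M-|D|}d$. So $q$ is a polynomial of degree at most $k$, and $q(0)=p(0)$.

Using Jensen's inequality and $Qj_\ell-1\ge\theta Qj_\ell$, we obtain
$$\mathbb E[hp^2(Q|s|-1)]\ge-q(0)^2+\sum_\ell\mu_\ell\,\theta^2Qj_\ell\,q(j_\ell)^2 .$$
The right side is nonnegative by (1). ∎

## 5. Proof of Theorem 1

We prove the stronger statement that every fractional point survives after cloning, up to a small scaling.

**Proposition 10.** *Consider TSP or ATSP. Let $x^*\in P(V)$ be rational and let $0<\varepsilon\le1$. There is a constant $C$ with the following property. For all $t,k\ge0$ and every cloning $W$ whose clusters have size at least $C(t+1)(k+1)^2$, there is a $(t,k)$-feasible random vector for $P(W)$ whose mean contracts to $\lambda x^*$ with $\lambda\le1+\varepsilon$.*

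*Proof.* For ATSP put $\vec x=x^*$. For TSP put $\vec x_{uv}=\vec x_{vu}=x^*_{\{u,v\}}/2$. Choose a positive integer $Q$ such that $y=Q\vec x$ is integral. The multidigraph $y$ is balanced and has at least $Q$ arcs leaving every proper nonempty set. So it has an Euler tour.

If $|V|$ is even, split the cluster of one city $v$ as evenly as possible, and regard one half as the cluster of a new city $v'$. Add $Q$ copies of each of the arcs $vv'$ and $v'v$ to $y$. Balance and the cut bound are preserved. In either case, the Euler tour visits each city at most $2Q$ times.

Take $R$ from Lemma 9, and put $M=R^3(t+1)(k+1)^2$ and $C=(4Q+2)R^3$. Apply Lemma 8 to the Euler tour, forgetting orientations for TSP. By (a), (b), (c) and the cut bound on $y$, the resulting map $\Phi$ is a $Q$-switch. With respect to the original clusters, $\Phi(s)$ contracts to $Q|s|\,x^*$.

Let $s$ be as in Lemma 9. By Lemmas 6 and 7, $\Phi(s)$ is $(t,k)$-feasible for $P(W)$. Its mean contracts to $\lambda x^*$, where $\lambda=Q\,\mathbb E|s|\le1+\varepsilon$. ∎

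*Proof of Theorem 1.* Every lift is contained in the subtour polytope, so its ratio is at most $\rho$.

For the lower bound, fix an instance, an optimal vertex $x^*$ of $P(V)$, and $\varepsilon\in(0,1]$. Clone the instance to $n$ cities, with clusters of size at least $\lfloor n/|V|\rfloor$. For large $n$, Proposition 10 applies with parameters $(t,0)$ and with parameters $(0,k)$. By Lemma 5, each of the three lifts has value at most $(1+\varepsilon)\mathrm{HK}$, while OPT is unchanged. Let $\varepsilon\to0$ and take the supremum over instances. ∎

Rotation also gives a statement about individual inequalities.

**Corollary 11.** *Let $a\cdot x\ge\alpha$ be valid for all undirected tours of $V$ but not for $P(V)$. Add multiples of the degree equations to make $a$ metric [The, Lemma 4.1]. On any cloning whose clusters have size at least $N$, the cloned inequality is valid for all tours. Deriving it requires $\Omega(N)$ levels of $\mathrm{SA}$ or $\mathrm{LS}_+$, and $\Omega(\sqrt N)$ levels of $\mathrm{Las}$.*

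*Proof.* Validity holds because cloning preserves OPT for the metric $a$. Choose a vertex $x^*$ of $P(V)$ and $\varepsilon\in(0,1]$ with $(1+\varepsilon)\,a\cdot x^*<\alpha$, and apply Proposition 10. ∎

This applies, for example, to comb inequalities with only three teeth.

## 6. Paths: proof of Theorem 2

In the path problems we seek a Hamiltonian path from a given city $b$ to a given city $b'$. The standard relaxations [Wat] impose the degrees of such a path and the following cut constraints.

- Undirected: $x(\delta(S))\ge1$ if $S$ separates $b$ from $b'$, and $x(\delta(S))\ge2$ otherwise.
- Directed: $x(\delta^+(S))\ge1$ if $b'\notin S$, and $x(\delta^-(S))\ge1$ if $b\notin S$.

If $x\in P(W)$ has $x_{b'b}=1$, then resetting this coordinate to $0$ gives a point of the path relaxation. So Lemmas 5, 6, 7 and 9 apply to any $Q$-switch from which a fixed edge or arc $b'b$ has been deleted.

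**Path ATSP.** In the switch of Proposition 10, delete a fixed arc $b'b$ inside a cluster. This arc costs zero, so every Hamiltonian path from $b$ to $b'$ costs at least OPT. The lifts still have value at most $(1+\varepsilon)\mathrm{HK}$.

**Path TSP.** Let $r$ be even, and take the metric of a cycle with $2r$ unit edges. Write its two halves as $v_0v_1\dots v_r$ and $v_0u_1\dots u_{r-1}v_r$. Apply Lemma 8 to the walk $v_0v_1\dots v_rv_{r-1}\dots v_0$.

Choose fixed arcs $a\to b$ and $a'\to b'$ in the clusters of $v_0$ and $v_r$, respectively. Forget orientations. Replace the edges $ab$ and $a'b'$ by the path $a\,u_1\dots u_{r-1}\,a'$ and the edge $bb'$.

We claim that the result is a $2$-switch. For $s\ne0$, the old tour has the form $b\leadsto a'\to b'\leadsto a\to b$, so the replacement yields a tour. For $s=0$, it merges the two end clusters and the $u_j$ into one cycle. A proper nonempty union of cycles therefore separates at least two consecutive pairs of clusters $v_j,v_{j+1}$. Each such pair is joined by two edges of $\Phi(e_i)$. This proves the claim.

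After deleting $bb'$, the cost is $r+2r|s|$. Its mean is at most $(2+\varepsilon)r$.

A Hamiltonian path from $b$ to $b'$ expands into a spanning walk from $v_0$ to $v_r$ in the cycle. Its edge multiplicities are odd on one half and even on the other, and at most one edge is unused. So it costs at least $r+2(r-1)$. Letting $r\to\infty$ and $\varepsilon\to0$ gives the ratio $3/2$. ∎

## 7. Lifting the objective: proof of Theorem 3

We join many independent copies of the construction, so that a polynomial of low degree cannot bias the total cost by much.

Choose an instance $(V,c)$ and $\varepsilon\in(0,1]$ with $\mathrm{HK}>0$ and $\mathrm{OPT}\ge\rho'(1+4\varepsilon)\mathrm{HK}$. Take the $Q$-switch $\Phi$ from the proof of Proposition 10, for an optimal vertex $x^*$ and $t=0$. It has $M=O(k^2)$ variables and can be built on $O(k^2)$ cities. Take
$$J=\lceil2MkQ/\varepsilon^2\rceil$$
disjoint copies of it. Together they have $O(k^5)$ cities. Any larger $n$ is reached by subdividing fixed arcs.

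**Costs.** Fix a root $o\in V$. Let $f_r$ send each city of copy $r$ to the city of $V$ that it copies, and send all other cities to $o$. Put
$$c'(u,v)=\sum_{r=1}^J c(f_r(u),f_r(v)).$$
These costs satisfy the triangle inequality, and they are symmetric if $c$ is. Each $f_r$ maps a tour to a spanning closed walk on $V$. So every tour costs at least $J\cdot\mathrm{OPT}$. Put $B=(1+4\varepsilon)J\cdot\mathrm{HK}$.

**Gluing.** In copy $r$, choose a fixed arc $u_r\to v_r$ between two copies of $o$. Replace these arcs by $u_r\to v_{r+1}$, with indices modulo $J$. This gives a literal map $\Psi(s^1,\dots,s^J)$ of cost $Q\cdot\mathrm{HK}\cdot\sum_r|s^r|$.

We check that $\Psi$ maps $(K_{M,Q})^J$ into the subtour polytope. Degrees are unchanged. It therefore suffices to show that every cut $S$ has weight at least $2$ when directions are ignored.

Suppose first that $S$ splits the cyclic sequence $v_1,u_1,v_2,u_2,\dots,v_J,u_J$. Then it separates at least two consecutive pairs. A separated pair $u_r,v_{r+1}$ contributes the new edge, of weight $1$. A separated pair $v_r,u_r$ contributes at least $2-1=1$ from the remaining edges of copy $r$.

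Otherwise, $S$ splits some copy $r$ without separating $u_r$ from $v_r$. That copy alone contributes at least $2$.

**Feasibility.** Let $s^1,\dots,s^J$ be independent samples from Lemma 9. By Lemma 6, it suffices to prove that they are jointly $(0,k)$-feasible for
$$(K_{M,Q})^J\cap\Bigl\{\sum_r|s^r|\le(1+4\varepsilon)J/Q\Bigr\}.$$
The constraints of block $r$ follow by conditioning on all other blocks.

For the budget constraint, let $\deg p\le k$. Let $E_r$ denote averaging over $s^r$, and put $D_r=\mathrm{Id}-E_r$. These are commuting orthogonal projections. Since $p$ is a sum of functions of at most $k$ blocks each, its Efron–Stein decomposition gives
$$\sum_r\mathbb E[(D_rp)^2]\le k\,\mathbb E[p^2].$$
Pointwise, $p^2\le(1+\varepsilon)(E_rp)^2+\frac2\varepsilon(D_rp)^2$. Moreover, $E_rp$ is independent of $s^r$, and $|s^r|\le M$. Hence
$$\mathbb E\bigl[|s^r|\,p^2\bigr]\le\frac{(1+\varepsilon)^2}{Q}\,\mathbb E[p^2]+\frac{2M}{\varepsilon}\,\mathbb E[(D_rp)^2].$$
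Summing over $r$ and using the choice of $J$ gives
$$\mathbb E\Bigl[p^2\sum_r|s^r|\Bigr]\le\Bigl(\frac{(1+3\varepsilon)J}Q+\frac{2Mk}\varepsilon\Bigr)\mathbb E[p^2]\le\frac{(1+4\varepsilon)J}Q\,\mathbb E[p^2].$$
This is the required inequality. ∎

## 8. The threshold: proof of Theorem 4

Suppose first that $k=o(\sqrt n)$. Proposition 10 bounds the value by $(1+o(1))\mathrm{HK}$. Conversely, any point of $P(W)$ contracts to a nonnegative circulation on $V$ satisfying all cut constraints. For metric costs, the minimum over such circulations equals HK. This is the directed form of the parsimonious property [GB]; see [CGK, CGGS].

Now suppose that $k/\sqrt n\to\infty$. We use two classical facts.

- **Markov–Lukács theorem.** A polynomial $f\ge0$ on $[0,n]$ can be written as $\sigma_0+Y\sigma_1+(n-Y)\sigma_2+Y(n-Y)\sigma_3$, where the $\sigma_i$ are sums of squares of degree at most $\deg f$.
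- **Multivariate Hausdorff moment theorem.** A normalized linear functional on polynomials that is nonnegative on all products $\prod_e z_e^{a_e}(1-z_e)^{b_e}$ is the expectation under a probability measure on the unit cube.

Let $\tilde{\mathbb E}_n$ be an optimal level-$k$ functional. Its value is at most OPT. Pass to a subsequence along which the value tends to its lower limit. For each arc $e=(u,v)$ on $V$, let $Y_e$ be the sum of the variables from cluster $u$ to cluster $v$.

**Positivity.** Choose integers $d=d(n)$ with $d/\sqrt n\to\infty$ and $d/k\to0$. Every polynomial below has degree $O(d)$, so the Lasserre conditions apply to it for large $n$. In particular, $\tilde{\mathbb E}_n$ vanishes on multiples of the degree equations, since every multiplier is a difference of two squares.

Work modulo the Boolean and degree equations. Then $Y_e$, $n-Y_e$ and each falling factorial $Y_e(Y_e-1)\cdots(Y_e-j)$ are sums of monomials, and hence sums of squares. By Markov–Lukács, so is $f(Y_e)$ whenever $f\ge0$ on $[0,n]$. It follows that
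$$|f_e|\le b_e\text{ on }[0,n]\text{ for all }e\quad\Longrightarrow\quad\Bigl|\tilde{\mathbb E}_n\prod_ef_e(Y_e)\Bigr|\le\prod_eb_e.\tag{2}$$
Indeed, $\prod b_e\pm\prod f_e$ is the average of the products $\prod(b_e\pm f_e)$ over the sign patterns of one parity.

**A limiting distribution.** Let $T_d$ be the Chebyshev polynomial of degree $d$, and put
$$\varphi(Y)=\frac1{1+Y}\Bigl(1-\frac{T_d(1-2Y/n)^2}{T_d(1+2/n)^2}\Bigr).$$
This is a polynomial, because the bracket vanishes at $Y=-1$. We have $T_d(1+2/n)\ge1+2d^2/n\to\infty$. So $0\le\varphi\le1$ and $Y\varphi=1-\varphi+o(1)$, uniformly on $[0,n]$.

Put $Z_e=\varphi(Y_e)$. By (2), each moment of $Z$ under $\tilde{\mathbb E}_n$ is bounded, so along a further subsequence all moments converge. By the moment theorem, the limits are the moments of a random vector $z$ in the unit cube. Using (2) again, for fixed exponents $a_e\le b_e$ we get
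$$\tilde{\mathbb E}_n\prod_eY_e^{a_e}Z_e^{b_e}\ \longrightarrow\ \mathbb E\prod_e(1-z_e)^{a_e}z_e^{\,b_e-a_e}.\tag{3}$$

Put $y_e=(1-z_e)/z_e=\sum_{i\ge1}(1-z_e)^i\in[0,\infty]$. On $[0,n]$ we have $Y\ge Y\varphi\sum_{i=0}^{r-1}(1-\varphi)^i$ for every $r$. Applying (3) and letting $r\to\infty$ gives
$$\liminf_n\tilde{\mathbb E}_n[Y_e]\ge\mathbb E[y_e].\tag{4}$$
The left side is finite because the costs are positive. Hence $z_e>0$ almost surely.

**The limit is a closed walk.** Let $G(Y)$ be one of the following:

- a falling factorial of some $Y_e$;
- a cut function $Y(\delta^+(S))-1$, with $\emptyset\ne S\subsetneq V$;
- a balance function $\pm\bigl(Y(\delta^+(v))-Y(\delta^-(v))\bigr)$.

Put $r=\deg G$. For every fixed polynomial $q$ and all large $n$,
$$\tilde{\mathbb E}_n\Bigl[q(Z)^2\,G(Y)\prod_eZ_e^{2r}\Bigr]\ge0.$$
By (3), $\mathbb E[q(z)^2\,G(y)\prod_ez_e^{2r}]\ge0$. The function $G(y)\prod_e z_e^{2r}$ is a polynomial in $z$, and $q$ is arbitrary. By the Weierstrass approximation theorem, $G(y)\ge0$ almost surely.

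A real number whose falling factorials are all nonnegative is a nonnegative integer. So $y$ is almost surely a connected, spanning, Eulerian multidigraph on $V$. Shortcutting gives $c\cdot y\ge\mathrm{OPT}$. By (4), the lower limit of the Lasserre values is at least OPT. ∎

## 9. Scope

The results concern lifts of the standard formulation in edge variables, for general metrics. They do not determine $\rho$, and they do not cover unweighted graph metrics or arbitrary extended formulations. Theorem 4 shows that cloning a fixed ATSP instance cannot give a gap beyond order $\sqrt n$ Lasserre levels. Whether other instances keep the ratio $\rho$ for linearly many Lasserre levels remains open.
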